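\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fm}{\mathfrak m}
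\newcommand{\pH}{{}^p\mathcal H}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Sym}{Sym}

\title{A Macdonald formula for reduced curves in Calabi--Yau orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryan and Pietromonaco conjectured that the Gopakumar--Vafa invariants of a Calabi--Yau threefold with an involution can be computed either from stable pairs or from vanishing cycles on the moduli space of one-dimensional sheaves. We prove this at every reduced one-cycle with no component in the fixed locus, whatever its singularities. The result holds on all Calabi--Yau orbifolds with transverse $A$-type singularities.
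\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a nonsingular projective curve of genus $h$. An effective divisor on $\Sigma$ is a line bundle with a section, so the symmetric products of $\Sigma$ map to its Jacobian. Macdonald \cite{Mac} showed that the cohomology of the Jacobian determines theirs. For signed Euler characteristics his formula reads
\begin{equation}\label{eq:mac}
\sum_n(-1)^{n+h-1}\chi(\Sym^{n+h-1}\Sigma)\,q^n=\frac{q}{(1+q)^2}\sum_i\dim H^{h+i}(\Pic^0\Sigma)\,q^i .
\end{equation}

For an integral curve with planar singularities the formula survives, once line bundles are replaced by torsion free sheaves and the cohomological degree by the perverse degree \cite{MY,MS}. For a reducible curve one must also choose a stability condition on the right and take a logarithm on the left \cite{MSV}.

Now let the curve move in a Calabi--Yau threefold. Both moduli spaces become singular. The sign on the left is replaced by the Behrend function, and the constant sheaf on the right by a sheaf of vanishing cycles. Maulik and Toda \cite{MT} used the new right hand side to define Gopakumar--Vafa invariants, and conjectured that the formula still holds. They proved it for nonsingular curves, and for cycles on a local surface with irreducible projection. Zhao \cite{Zh} has treated all cycles on local del Pezzo surfaces; see also \cite{DK} for local curves in degree two.

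Orbifold points bring in new discrete data, since the stabilizers act on the fibres of a sheaf. For the quotient of a Calabi--Yau threefold by an involution, Bryan and Pietromonaco \cite{BP1} used these data to define a virtual count $n_{g,h}(\beta)$ of invariant curves of genus $g$ with quotient of genus $h$. They gave one definition for each side of \eqref{eq:mac} and conjectured that the two agree. Their evidence comes from explicit computations, notably for $S\times\CC$ with $S$ an abelian or K3 surface. In \cite{BP2} they extended the first definition to transverse $A_N$ singularities, where the same question can be asked. Our goal is to answer it for reduced cycles.

\medskip

Let $\cX$ be a smooth three-dimensional orbifold with quasi-projective coarse space and a nowhere vanishing three-form $\Omega$. Assume that $\cX$ is locally of the form $[\CC^2/\mu_m]\times\CC$ with $\mu_m\subset SL_2$, where $m$ may vary. The discrete invariants of a compactly supported sheaf $F$ are $n=\chi(\cX,F)$ and the numerical class $\alpha$ of $F$ modulo the class of a general point.

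Let $C\subset\cX$ be a reduced proper curve with no component in the stacky locus. For a subcurve $C'$, let $P_{n,\alpha}(C')$ be the locus of stable pairs with cycle $[C']$. Let $\nu$ be the Behrend function of the whole moduli space of stable pairs on $\cX$. Introduce a variable of square zero for each component of $C$, and let $t^{C'}$ be the product of the variables belonging to $C'$. Set
\[
\PT^\circ_{C,\alpha}(q)=\text{the coefficient of }t^CQ^\alpha\text{ in }\
\log\Big(\sum_{C'\subset C}\ \sum_{n,\alpha'}t^{C'}Q^{\alpha'}q^n\int_{P_{n,\alpha'}(C')}\nu\,d\chi\Big).
\]
Call a pure one-dimensional sheaf $F$ with $\chi(F)=1$ \emph{stable} if $\chi(F')\le0$ for every subsheaf $F'$ with smaller cycle. Let $\pi:M_\alpha\to\Chow(\cX)$ be the moduli space of stable sheaves with its cycle map, over a neighborhood of $[C]$. An orientation of $M_\alpha$ determines a perverse sheaf of vanishing cycles $\phi_{M_\alpha}$; see \S\ref{ss:dcrit}.

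\begin{theorem}\label{thm:main}
Near the fibre over $[C]$, the space $M_\alpha$ has a Calabi--Yau orientation in the sense of \S\ref{ss:dcrit}. For any such orientation,
\[
\PT^\circ_{C,\alpha}(q)=\frac{q}{(1+q)^2}\sum_i\chi\Big(\pH^i(R\pi_*\phi_{M_\alpha})_{[C]}\Big)\,q^i .
\]
\end{theorem}

The curve may be reducible, nonplanar and obstructed, and it may have any singularities at the orbifold points. Integration over the Chow variety gives the following.

\begin{corollary}\label{cor:BP}
Let $X$ be a quasi-projective Calabi--Yau threefold with an involution preserving the volume form. Let $\beta$ be a curve class such that every invariant effective cycle of class $\beta$ is reduced and has no pointwise fixed component. Then the stable pairs and Maulik--Toda definitions of $n_{g,h}(\beta)$ agree for all $g$ and $h$.
\end{corollary}

For example, this covers all irreducible classes when the fixed locus contains no complete curve. Components in the stacky locus have to be excluded, since the expected form of the stable pairs series already fails for them \cite[\S1.2]{BP2}. We do not treat nonreduced cycles, and so we do not prove the conjecture for arbitrary $\beta$.

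\medskip

We turn to the proof. The planar formulas of \cite{MS,MSV} are proved by reduction to nodal curves. No such reduction is available for orbicurves.

\begin{example}
Let $\mu_5$ act on $x,y$ with weights $1,-1$. The cusp $y^2=x^3$ is invariant, and its equation has weight $3$. Its Tjurina algebra is spanned by $1$ and $x$, of weights $0$ and $1$. Hence the cusp has no nontrivial equivariant deformation.
\end{example}

Passing to the crepant resolution does not remove the difficulty, because the cycles which arise there contain exceptional curves with multiplicities. Nevertheless the planar formula holds. In the next statement, $J$ and $P_n$ are the relative moduli spaces of stable sheaves and of stable pairs, with fixed representations at the orbifold points. The open set $P_n^\circ\subset P_n$ is the locus where the sheaf is indecomposable.

\begin{theorem}\label{thm:planar}
Let $\cC\to B$ be a versal family of reduced planar orbicurves, as in Setup \ref{setup}. Then $J$ and $P_n$ are nonsingular, and for all $b\in B$
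\[
\sum_nq^n\int_{P^\circ_{n,b}}(-1)^{\dim P_n}\,d\chi=\frac{q}{(1+q)^2}\sum_i\chi\Big(\pH^i(R\pi_*\QQ_J[\dim J])_b\Big)\,q^i .
\]
\end{theorem}

We prove this by comparing characteristic cycles along the equigeneric strata, in the manner of \cite{MS2}. The relevant conormal covectors are functions on the normalization $\Sigma$ of the coarse curve. For a general such covector, the critical sheaves are those on which $\cO_\Sigma$ acts. The two critical loci are then $R_0\times\Pic^0\Sigma$ and $R_0\times\Sym^j\Sigma$, for one and the same compact variety $R_0$. We never determine $R_0$. We only need that it contributes to a single perverse degree, which follows from the semismallness of the Hilbert--Chow map of a symplectic orbifold surface.

Maulik and Toda \cite[\S4]{MT} observed that a planar formula transfers to a threefold whenever the moduli spaces are critical loci of a function pulled back from $B$. They found such functions for local surfaces, and Kinjo and Masuda \cite{KM} gave related charts for local curves. We show that one exists near every reduced curve.

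\begin{theorem}\label{thm:chart}
For $C\subset\cX$ as above, there are a versal family of planar orbicurves $\cC\to(B,0)$ and a holomorphic function $g$ on $B$ with the following properties.
\begin{enumerate}
\item Near the fibres over $[C]$, the moduli spaces of pure sheaves, stable sheaves and stable pairs on $\cX$ are the critical spaces of $g$ on the corresponding moduli spaces of $\cC\to B$.
\item A Calabi--Yau orientation exists, and its perverse sheaf is the sheaf of vanishing cycles of $g$.
\end{enumerate}
\end{theorem}

The central fibre is obtained by replacing each singularity of $C$ with a plane projection. The forgotten third coordinate reappears as the differential of $g$.

\section{Background}

\subsection{Notation}

\subsubsection{}
We work in the complex analytic topology, and shrink base spaces and coordinate discs without comment. A \textbf{curve} is a reduced proper Deligne--Mumford stack of pure dimension one with finitely many stacky points. A \textbf{sheaf on a curve} is torsion free and of rank one on every component. Its endomorphism algebra is commutative, reduced and finite dimensional. So it is uniquely a direct sum of simple sheaves, supported on subcurves with no common components. A \textbf{stable pair} is a sheaf with a section whose cokernel has finite support.

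\subsubsection{}
The vanishing cycle functor $\phi_k$ of a holomorphic function $k$ is normalized to preserve perversity. It commutes with proper direct image and smooth inverse image, and it acts on constructible functions. On a manifold $U$, the function $\phi_k((-1)^{\dim U})$ is the Behrend function of $\Crit(k)$ along $k=0$ \cite{Beh}. A function on a base and its pullbacks are denoted by the same letter.

\subsubsection{}
Fix a Whitney stratification of a manifold $B$. Let $(b,\xi)$ be a general point of the conormal bundle of a stratum. A \textbf{test function} at $(b,\xi)$ is a germ $k$ with $k(b)=0$, such that the graph of $dk$ meets the union of the conormal bundles only at $(b,\xi)$, and transversally there.

\begin{fact}[{\cite[Ch.~IX]{KS}}]\label{fact:cc}
A function $f$ which is constant on the strata is determined by the numbers $\phi_k(f)(b)$, taken for one test function on each stratum. They are the multiplicities of its characteristic cycle.
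\end{fact}

\subsection{The sheaf of vanishing cycles}\label{ss:dcrit}

A d-critical structure $s$ on a space $M$ presents it locally as $\Crit(f)\subset U$, with $f$ specified modulo the square of the ideal of $M$ \cite{Joy}. It determines a line bundle $K_s$ on $M^{\rm red}$. This bundle is $\omega_U^{\otimes2}$ in each chart, and its fibre at $x$ is canonically $(\det T_x^*M)^{\otimes2}$ \cite[Thm.~2.28]{Joy}. An orientation is a square root of $K_s$; holomorphic and topological square roots are equivalent data. Given one, the sheaves $\phi_f\QQ_U[\dim U]$, twisted by the sign local systems comparing it with $\omega_U$, glue to a perverse sheaf $\phi_M$ \cite[Thm.~6.9]{BBDJS}.

Let $\Lambda'\to\Lambda$ be a small extension of Artin local rings with kernel $I$. Take a $\Lambda$-point of $M$ centered at $x$, and lift it to a $\Lambda'$-point of a chart $U$. The value of $df$ there, restricted to $T_xM$, lies in $T_x^*M\otimes I$ and is independent of the choices. We call it the \textbf{obstruction} given by $s$.

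The d-critical structure on $M_\alpha$ comes from a $(-1)$-shifted symplectic form whose underlying pairing is Serre duality \cite{PTVV,BBJ,BD}. By the Darboux theorem of \cite{BBJ} it has the following property:
\begin{equation}\label{eq:obs}
\parbox{0.84\textwidth}{up to a fixed nonzero constant, its obstruction is the usual one in $\Ext^2(F,F)\otimes I$, under the Serre duality $\Ext^2(F,F)=\Ext^1(F,F)^*$.}
\end{equation}
We use nothing else about it. The Appendix shows that \eqref{eq:obs} and the orientation determine $\phi_M$.

We call an orientation \textbf{Calabi--Yau} near a fibre of $\pi$ if it is the trivial square root defined by a nowhere zero section of $K_s$. We require the section to be continuous, and holomorphic on each stratum of constant embedding dimension. This includes the Calabi--Yau orientations of \cite{MT}, for which the section is holomorphic. The ratio of two such sections is locally constant on the compact fibre, by the maximum principle. It therefore has a square root near the fibre, and so any two Calabi--Yau orientations are isomorphic there.

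\subsection{Spectral data}\label{ss:spectral}

Let $\Delta=\{|x|<1\}$, and let $\mu_m$ act on $x$ and $y$ with weights $1$ and $-1$. All objects over $\Delta$ are understood to be equivariant. Let $f(x,y)$ be monic of degree $r$ in $y$, with roots $y_1,\dots,y_r$. We record $f$ by the tuple
\[
p=(p_1,\dots,p_r),\qquad p_k=\tfrac1k\textstyle\sum_jy_j^k,
\]
and write $f=f_p$. Its discriminant is $D=D(p)=\det(\sum_jy_j^{i+k})_{0\le i,k<r}$. We record a function on $\{f=0\}$ by a tuple $z=(z_1,\dots,z_r)$, through $z(y)=\sum z_k(x)y^{k-1}$.

We shall have finitely many such discs, each with its own $m$ and $r$, and we treat them simultaneously. Let $\fP$ be the space of holomorphic tuples $p$ such that $p_k$ has the weight of $y^k$. Let $\fZ$ be the space of holomorphic tuples $z$ such that $z(y)$ is invariant. Write $\oint$ for the sum of the integrals over the circles $\{|x|=3/4\}/\mu_m$, and put
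\[
\langle z,p\rangle=\oint\textstyle\sum_kz_kp_k\,dx .
\]
If $d(x)$ is an invariant monic polynomial with zeros in $|x|<1/2$, this pairing identifies $d^{-1}\fZ/\fZ$ with the dual of $\fP/d\fP$.

A rank one torsion free sheaf on the reduced curve $\{f_p=0\}$ is a vector bundle $E$ of rank $r$ on $\Delta$, with an endomorphism $Y$ of the weight of $y$ such that $p(Y):=(\frac1k\tr Y^k)_k$ equals $p$. The differential of $p(Y)$ is $dp_Y(\delta Y)=(\tr Y^{k-1}\delta Y)_k$, so
\begin{equation}\label{eq:transpose}
\langle z,dp_Y(\delta Y)\rangle=\oint\tr\big(z(Y)\,\delta Y\big)\,dx .
\end{equation}

\begin{lemma}\label{lem:cramer}
Suppose that $D$ divides $d$. The following statements hold, also in families over a nonreduced base.
\begin{enumerate}
\item The image of $dp_Y$ contains $d\fP$.
\item Every endomorphism commuting with $Y$ is $z(Y)$ for a unique meromorphic $z$, and $Dz$ is holomorphic.
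\item An element $z\in d^{-1}\fZ$ annihilates the image of $dp_Y$ if and only if $z(Y)$ is holomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $z\mapsto dp_Y(z(Y))$ is given by the matrix $(\tr Y^{i+k})_{0\le i,k<r}$, whose determinant is $D$. Where $D\ne0$, the commutant of $Y$ consists of the polynomials in $Y$. So (1) and (2) follow from Cramer's rule and averaging over $\mu_m$. Statement (3) follows from \eqref{eq:transpose}.
\end{proof}

This is a matrix form of the duality between deformations and endomorphisms of a rank one module; compare \cite{FGvS} and \cite[\S4]{MSV}.

\section{Planar orbicurves}

In this section we introduce the families of Theorem \ref{thm:planar} and study the local structure of their moduli spaces.

\begin{setup}\label{setup}
Let $\cC\to(B,0)$ be a proper flat family of curves over a germ of a manifold. Assume that it is glued, over the annuli $1/2<|x|<1$, from a smooth family of Riemann surfaces $\cC^{\out}$ and finitely many charts
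\[
[\{f_{p(b)}=0\}/\mu_m]\subset[\Delta\times\CC/\mu_m].
\]
Every irreducible component of $C_0$ meets a chart. On each disc $D(p(0))$ vanishes at most at the origin, to order $e$. We fix a multiple $N\ge2$ of $m$ with $N\ge r(m+e)$. For $p$ near $p(0)$, let $d(p)$ be the monic polynomial with the same divisor as $(xD(p))^N$. It is invariant. We assume that the family is \textbf{versal}, by which we mean that
\[
T_bB\longrightarrow\fP/d\fP,\qquad d=d(p(b)),
\]
is surjective at $b=0$, and hence for all $b$.
\end{setup}

\subsection{The moduli spaces}

Let $L$ be the line bundle of the divisor $\{x=0\}$, summed over the charts. It is relatively ample, and the stabilizers act faithfully on it. So $\cC$ embeds in a weighted projective stack \cite{AH}, and is pulled back from an algebraic family over a Hilbert scheme \cite{OS}. We obtain all moduli spaces by base change from that family.

Let $\cM\to B$ be the stack of sheaves on the fibres. The \textbf{type} of a sheaf is the collection of representations $E/xE$. It is locally constant on $\cM$ and takes finitely many values. Fix a type, and let $P_n\to B$ be the space of stable pairs of this type with $\chi=n$. The fibres of $\cC$ are Gorenstein. Hence dualizing $\cO\to F$ to an ideal $F^\vee\subset\cO$ identifies $P_n$ with a union of components of a relative Hilbert scheme \cite[App.~B]{PT}. In particular $P_n$ is proper over $B$.

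Let $\pi:J\to B$ be the space of stable sheaves of the given type, with $\chi=1$. It is also proper. To see this, take the generating sheaf $\mathcal E=\cO^{\oplus a}\oplus L\oplus\dots\oplus L^{l}$, where $l$ is at least the order of every stabilizer. The difference $\chi(F'\otimes\mathcal E^\vee)-(a+l)\chi(F')$ is bounded, independently of $a$, as $F'$ ranges over sheaves on subcurves. So for $a\gg0$ and $\chi(F)=1$, our stability agrees with both the stability and the semistability defined by $\mathcal E$. The moduli space is then projective by \cite{Nir}.

Finally, let $\Pi\to B$ be the relative $\Pic^0$ of the family of coarse curves $\bar C_b$. It is smooth over $B$. After choosing a Poincar\'e bundle we can tensor families of sheaves by points of $\Pi$, and this defines an action on $J$.

\begin{proposition}\label{prop:smooth}
The stack $\cM$ is nonsingular. The morphism
\[
P_n\times_B\Pi\to\cM,\qquad((F,s),\mathcal L)\mapsto F\otimes\mathcal L,
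\]
is smooth of relative dimension $n+\dim(\Pi/B)$. In particular $J$ and $P_n$ are nonsingular.
\end{proposition}

\begin{proof}
A point of $\cM$ over an Artin ring consists of $b$, a pair $(E,Y)$ with $p(Y)=p(b)$, a line bundle on $C_b^{\out}$, and a gluing over the annuli. The pieces are Stein, so all these data lift along a small extension, except possibly the equation $p(Y)=p(b)$. By versality and Lemma \ref{lem:cramer}(1), the error can be absorbed by changing the lifts of $b$ and $Y$.

Next suppose that a lift of $F\otimes\mathcal L$ is given. Each lift of $\mathcal L$ determines a lift of $F$, and the obstruction to lifting $s$ lies in $H^1(F)\otimes I$. Changing the lift of $\mathcal L$ changes this obstruction through the map $s:H^1(\cO)\to H^1(F)$. That map is onto, because $s$ has finite cokernel. This proves smoothness. The relative dimension is $h^0(F)+h^1(\cO)-h^1(F)$.
\end{proof}

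The space $P_n\times_B\Pi$ is smooth over both $P_n$ and $\cM$. Restricting to the zero section of $\Pi$ gives:

\begin{corollary}\label{cor:pullback}
Let $k$ be a function on $B$. The critical space of $k$ on $P_n$ is the inverse image of its critical space on $\cM$. The vanishing cycles $\phi_k\QQ_{P_n}$ are pulled back from $\cM$. So are the vanishing cycles of the characteristic function of the indecomposable locus. Moreover $\dim P_n=\dim\cM+n$ at corresponding points.
\end{corollary}

\subsection{The tangent complex}

Consider on the discs the complex
\[
\cK=\Big[\ \cO^r\xrightarrow{\ z\mapsto z(Y)\ }\End E\xrightarrow{\ [Y,\,\cdot\,]\ }\End E\xrightarrow{\ dp_Y\ }\cO^r\ \Big]
\]
in degrees $-2,\dots,1$. The terms carry the weights for which their invariant sections are, in order, $\fZ$, the equivariant endomorphisms, the variations of $Y$, and $\fP$. The complex is exact where $D\ne0$. Hence its invariant sections $\Gamma(\cK)$ form a perfect complex on $\cM$.

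By \eqref{eq:transpose}, the trace identifies $\cK$ with $\mathcal Hom(\cK,\omega_\Delta)[1]$. Residue duality therefore gives
\begin{equation}\label{eq:selfdual}
\Gamma(\cK)\simeq\Gamma(\cK)^\vee .
\end{equation}
A class in $H^0(\Gamma(\cK))$ has the form $[Y,a]$ with $a$ meromorphic. The pairing of $[Y,a]$ with $[Y,a']$ is $\oint\tr(a[Y,a'])\,dx$, which is alternating.

The description in the proof of Proposition \ref{prop:smooth} shows that the tangent complex of $\cM$ is
\[
\Gamma(C_b^{\out},\cO)\oplus\Gamma(\cK^{-1})\longrightarrow
\Gamma(\text{annuli},\cO_{C_b})\oplus\Gamma(\cK^0)\oplus T_B\longrightarrow\fP
\]
in degrees $-1,0,1$. It contains the \v Cech complex $\Gamma(C_b^{\out},\cO)\oplus\fZ\to\Gamma(\text{annuli},\cO_{C_b})$. So it has a filtration with graded pieces
\begin{equation}\label{eq:pieces}
R\Gamma(C_b,\cO)[1],\qquad\Gamma(\cK),\qquad T_B .
\end{equation}

\begin{lemma}\label{lem:CY}
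The canonical bundle of $J$ is trivial.
\end{lemma}

\begin{proof}
The outer terms of \eqref{eq:pieces} come from the germ $B$. So it suffices to trivialize $\det\Gamma(\cK)$, whose square is trivialized by \eqref{eq:selfdual}. Off a proper analytic subset of $J$, the cohomology sheaves of $\Gamma(\cK)$ are locally free. There $H^{-1}$ is dual to $H^1$ and $H^0$ is symplectic. The Pfaffian then gives a square root of our trivialization, up to a constant. Thus the unramified double cover of square roots has a section off a proper analytic subset of a manifold, and is therefore trivial.
\end{proof}

Let $F=F_1\oplus F_2$ be a decomposable sheaf on $C_b$, and let $S^1$ act by scaling $F_1$. By the slice theorem there is an equivariant miniversal chart $U\to\cM$ at $F$. The map $U\to B$ is invariant.

\begin{lemma}\label{lem:circle}
Let $U^\circ\subset U$ be the indecomposable locus, and let $k$ be a function on $B$ vanishing at $b$.
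\begin{enumerate}
\item The function $\phi_k(1_{U^\circ})$ vanishes at $F$.
\item The fixed locus $U^{S^1}$ has even codimension.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf at a fixed point near $F$ splits into two nonzero weight spaces. So the circle acts without fixed points on the intersection of $U^\circ$ with an invariant Milnor fibre of $k$. This intersection has Euler characteristic zero, and $F\notin U^\circ$, which gives (1). The circle acts trivially on $\End F$ and on the outer terms of \eqref{eq:pieces}. By \eqref{eq:selfdual}, opposite weights therefore occur equally often in $T_FU$. This gives (2).
\end{proof}

\section{The Macdonald formula for versal families}

Here we prove Theorem \ref{thm:planar}. We keep Setup \ref{setup} and a fixed type.

\subsection{Critical sheaves}

Fix $b\in B$, and let $\Sigma$ be the normalization of the coarse curve $\bar C_b$. By Lemma \ref{lem:cramer}(2) and versality there are inclusions
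\[
\Xi_b:=H^0(\cO_\Sigma/\cO_{\bar C_b})\ \subset\ d^{-1}\fZ/\fZ=(\fP/d\fP)^*\ \subset\ T_b^*B .
\]

\begin{lemma}\label{lem:critical}
\leavevmode
\begin{enumerate}
\item A covector $\xi\in T_b^*B$ annihilates the image of $T_F\cM$ if and only if it is the class in $\Xi_b$ of a function $z$ with $zF\subset F$.
\item Let $B'\subset B$ be a submanifold through $b$ along which the family has a simultaneous normalization. Then $\Xi_b$ annihilates $T_bB'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $T_F\cM$ is the kernel of the surjection $T_bB\to\fP/\operatorname{im}dp_Y$. By Lemma \ref{lem:cramer}, its annihilator consists of the $z\in d^{-1}\fZ/\fZ$ for which $z(Y)$ is holomorphic. Such a $z$ is invariant and integral over $\cO_\Delta$, so it is regular on $\Sigma$. This proves (1).

Let $\delta$ be tangent to $B'$. We have $\langle z,\delta p\rangle=\oint\sum_jz(y_j)\,\delta y_j\,dx$, where $\delta y_j$ is computed at fixed $x$. The forms $\delta y_j\,dx$ are restrictions of the form $\delta y\,dx-\delta x\,dy$, which is holomorphic on the normalization of the chart. If $z$ is regular there too, the integral vanishes by Cauchy's theorem.
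\end{proof}

It suffices to prove Theorem \ref{thm:planar} for one coefficient of $q$ at a time. Choose a Whitney stratification of $B$ adapted to both sides, such that the family has a simultaneous normalization along each stratum. Let $k$ be a test function at a general conormal covector $(b,\xi)$ of a stratum. By Lemma \ref{lem:critical}, after shrinking $B$ around $b$, all critical points of $k$ on $\cM$ lie over $b$.

If $\xi\notin\Xi_b$ there are no critical points. Otherwise, as $\xi$ is general, $\Xi_b$ is the whole conormal space and $\xi$ is the class of a general function $z$. Such a function separates the preimages in $\Sigma$ of the singular points of $\bar C_b$, and has nonzero derivative at them. So $\cO_{\bar C_b}[z]=\cO_\Sigma$, and
\begin{equation}\label{eq:crit}
F\text{ is critical for }k\iff F\text{ is a module over }\cO_\Sigma .
\end{equation}

\subsection{The product structure}

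Assume that $\xi\in\Xi_b$ and that $\Sigma$ is connected, of genus $h$. Then $C_b$ and the nearby fibres are irreducible. All their sheaves are indecomposable, and those with $\chi=1$ are stable.

Let $R\subset J_b$ be the reduced critical locus. It supports $\Phi=\phi_k\QQ_J[\dim J]$. By \eqref{eq:crit}, the direct image of $F\in R$ on the coarse curve is a line bundle on $\Sigma$. This defines a morphism $R\to\Pic^h\Sigma$, equivariant for $\Pi_b=\Pic^0\bar C_b$. The surjection $\Pi_b\to\Pic^0\Sigma$ has connected kernel, which acts trivially on $R$ by \eqref{eq:crit}. Hence
\[
R\simeq R_0\times\Pic^0\Sigma,
\]
where $R_0$ is a fibre of the morphism.

The group $\Pi$ acts on $J$ over $B$, so $\Phi$ is $\Pi_b$-equivariant. Its pullback along $R_0\times\Pi_b\to R$ therefore comes from $R_0$. This map is smooth and surjective with connected fibres, so shifted pullback along it is fully faithful on perverse sheaves. We conclude that
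\begin{equation}\label{eq:prodJ}
\Phi\simeq\Phi_0\boxtimes\QQ[h]
\end{equation}
for a perverse sheaf $\Phi_0$ on $R_0$.

Now consider $P_n$. Twisting by a section of $\cC^{\out}\to B$ changes $\chi$ and preserves the type, so we get a map $P_n\to J$. The sections of a critical sheaf are those of the corresponding line bundle on $\Sigma$. By Corollary \ref{cor:pullback}, the critical locus of $k$ on $P_n$ is homeomorphic to
\begin{equation}\label{eq:prodP}
R_0\times\Sym^{n+h-1}\Sigma,\qquad\text{and}\qquad
\phi_k\QQ_{P_n}[\dim P_n]\simeq\Phi_0\boxtimes\QQ[n+h-1].
\end{equation}

\begin{proposition}\label{prop:degreezero}
The cohomology $H^*(R_0,\Phi_0)$ is concentrated in degree zero.
\end{proposition}

\begin{proof}
Take $n=1-h$ in \eqref{eq:prodP}. Then $R_0$ is the whole critical locus of $k$ on $P_{1-h}$, and $\Phi_0$ is the sheaf of vanishing cycles. Its points are pairs $(F,s)$ for which the invariant part of $F$ is $\cO_\Sigma s$.

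Let $W$ be the subscheme with ideal $F^\vee$. It is supported in the charts, and we regard it as an invariant subscheme of each $\Delta\times\CC$. A weight vector of $F$ becomes invariant after multiplication by some $x^i$ with $0\le i<m$. Also, $D$ multiplies the normalization of the chart into its structure sheaf. So $x^{m-1}DF\subset\cO s$, which means that $x^{m-1}D$ vanishes on $W$. Hence $W$ is supported on the finite set $\{xD=f=0\}$, and its length in each chart is at most $r(m+e)\le N$.

Let $H$ be the product over the charts of the $\mu_m$-fixed loci in the Hilbert schemes of points of $\Delta\times\CC$. Let $H\to S$ be the Hilbert--Chow map to the product of the symmetric powers. A neighborhood of $R_0$ in $P_{1-h}$ is an open and closed subset $P'$ of
\[
\{(b',W)\in B\times H:\ f_{p(b')}|_W=0\}.
\]
The map $c:P'\to B\times S$ is proper, and we have just seen that $c(R_0)$ is finite.

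A subscheme $W'$ with the same cycle as a point of $R_0$ is annihilated by $(xD)^N$, hence by $d$. By versality, the variations of $f$ along $T_bB$ span the part of $H^0(\cO_{W'})$ which has the weight of $f$. So $P'\to H$ is smooth on the inverse image of a neighborhood of $c(R_0)$. We restrict to this open set.

The Hilbert scheme of points of a symplectic surface is symplectic, and its fibre square over the symmetric power is isotropic for the difference of the two forms \cite[\S2]{Kal}. Since $\mu_m$ preserves $dx\wedge dy$, each component $H_1$ of $H$ is symplectic. A subvariety of an isotropic variety is isotropic, so $\dim H_1\times_SH_1\le\dim H_1$.

Let $P'_1$ be a component of $P'$ lying over $H_1$. Its fibre square over $B\times S$ embeds in
\[
P_1'\times_{H_1}(H_1\times_SH_1),
\]
which has dimension at most $\dim P_1'$. Thus $c$ is semismall, and $Rc_*\QQ_{P'}[\dim P']$ is perverse. Applying $\phi_k$ shows that $Rc_*\Phi_0$ is perverse. It has finite support, so it lies in degree zero.
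\end{proof}

\subsection{Proof of Theorem \ref{thm:planar}}

Nonsingularity is Proposition \ref{prop:smooth}. By Fact \ref{fact:cc}, we must compare the values at $b$ of $\phi_k$ applied to the two sides.

Suppose that $\xi\notin\Xi_b$, or that $\Sigma$ is disconnected. In the second case \eqref{eq:crit} shows that every critical sheaf is decomposable. So in both cases $k$ has no critical point on $J$, and the right side gives zero. On the left, $\phi_k(1_{P_n^\circ})$ vanishes on the open set $P_n^\circ$, which contains no critical point. It vanishes on the complement by Lemma \ref{lem:circle}(1) and Corollary \ref{cor:pullback}. As $P_n$ is proper over $B$, the left side gives zero too.

In the remaining case put $c_0=\dim H^0(R_0,\Phi_0)$. By \eqref{eq:prodP} and Proposition \ref{prop:degreezero}, the left side gives
\[
c_0\sum_n(-1)^{n+h-1}\chi(\Sym^{n+h-1}\Sigma)\,q^n .
\]
The complex $\phi_kR\pi_*\QQ_J[\dim J]$ is supported at $b$. Hence $\phi_k\pH^i(R\pi_*\QQ_J[\dim J])$ is the vector space $H^i(R,\Phi)$. By \eqref{eq:prodJ} and Proposition \ref{prop:degreezero}, its dimension is $c_0\dim H^{h+i}(\Pic^0\Sigma)$. The two sides now agree by \eqref{eq:mac}. \qed

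\begin{remark}
We used only that $J$ is open in the space of simple sheaves, is proper over $B$, and contains all sheaves with the given invariants on irreducible fibres. So any stability condition with these properties gives the same answer.
\end{remark}

\section{Curves in Calabi--Yau orbifolds}

We now return to $C\subset\cX$. We construct the family and the function of Theorem \ref{thm:chart}, and then prove the main results. The construction uses the principle that restriction to an anticanonical divisor is Lagrangian, as in \cite{DT}.

\subsection{Plane projections}

Mark finitely many points of $C$, including all singular points, all stacky points, and a point on each component. At each marked point choose a chart with coordinates $(x,y,z)$ such that:
\begin{itemize}
\item the stabilizer $\mu_m$ acts with weights $(1,-1,0)$, and $\Omega=dx\wedge dy\wedge dz$;
\item $x$ is nonconstant on every branch of $C$, and $(x,y)$ is generically injective on $C$.
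\end{itemize}
For $m=1$, general coordinates satisfy the second condition. For $m>1$, start from coordinates with the right weights. No branch lies in the axis $x=y=0$. So it suffices to replace $x$ by $x+cy^{m-1}$, and then $y$ by $y+c'x^{m-1}z$, with $c,c'$ general. Finally, if $\Omega=\lambda\,dx\wedge dy\wedge dz$, replace $z$ by $\int_0^z\lambda\,dz$.

After rescaling, $C$ is finite over $\Delta$ in each chart. It projects to a plane curve $f_{p_0}=0$ whose discriminant vanishes at most at $x=0$. By Lemma \ref{lem:cramer}(2), the third coordinate on $C$ is $z_0(y)$ for a tuple $z_0$ with $Dz_0$ holomorphic. Let $C^{\out}$ be the complement in $C$ of the regions $|x|\le1/2$.

Define $d(p)$ as in Setup \ref{setup}. Let $V\subset\fP$ consist of the tuples of polynomials of degree less than $\deg d(p_0)$. For small $v\in V$ put $d_v=d(p_0+v)$.

\begin{lemma}\label{lem:coords}
A deformation $p$ of $p_0$, over any base germ, can be written uniquely as
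\[
p=p_0+v+d_vu,
\]
with $v\in V$ and $u\in\fP$ vanishing at the base point. Moreover $d(p)=d_v$.
\end{lemma}

\begin{proof}
Suppose that two deformations satisfy $p'\equiv p$ modulo $d(p)$. Then $D(p')$ is divisible by the Weierstrass polynomial of $D(p)$. The two Weierstrass polynomials have the same degree, so $d(p')=d(p)$. Existence and uniqueness now both follow from Weierstrass division of $p-p_0$ by $d(p)$.
\end{proof}

\subsection{A Lagrangian}

For small $v\in V$, form an orbifold $\cX_v$ as follows. Take a thin neighborhood of $C^{\out}$ in $\cX$. Glue in charts $[\Delta\times\CC^2/\mu_m]$, with coordinates $(x,y,z')$, by the rule $z'=d_v(x)z$ on $|x|>1/2$.

The curve $C^{\out}$ extends to a curve $C_0\subset\cX_0$, given in the charts by $f_{p_0}=0$ and $z'=d_0z_0(y)$. This curve is locally planar. Let $\cN$ be its normal bundle. The form $\Omega$ extends to $\cX_0$ with polar divisor $\Theta=\{d_0=0\}$. So $\det\cN=\omega_{C_0}(\Theta)$, and $\cN(-\Theta)$ is the Serre dual of $\cN$.

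We may assume that
\begin{equation}\label{eq:vanish}
H^0(\cN(-\Theta))=0,\qquad\text{equivalently}\qquad H^1(\cN)=0 .
\end{equation}
Indeed, marking one more smooth point replaces $\cN(-\Theta)$ by the subsheaf of sections whose $y$-component vanishes there to order $N$. Given a nonzero section, we can choose the point and its coordinates so as to exclude that section. Finitely many such steps give \eqref{eq:vanish}.

Let $\mathcal D\to V$ be the germ at $C_0$ of the relative Douady space of the $\cX_v$. (Its construction reduces to the coarse spaces as in \cite{OS}, using the line bundle of $\{x=0\}$.) In the charts, a member of $\mathcal D$ has equations $f_p=0$ and $z'=z'(y)$ for unique tuples $p\in\fP$ and $z'\in\fZ$. In particular
\[
H^0(\cN|_\Theta)=\fP/d_0\fP\oplus\fZ/d_0\fZ
\]
has dimension $2\dim V$. By \eqref{eq:vanish} there is an exact sequence
\[
0\to H^0(\cN)\to H^0(\cN|_\Theta)\to H^0(\cN)^*\to0,
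\]
and $\mathcal D$ is smooth over $V$. Hence $\mathcal D$ is a manifold of dimension $2\dim V$.

Let $A\subset\mathcal D$ be the subspace on which $d_v$ divides $p-p_0-v$. It is cut out by $\dim V$ equations, so $\dim A\ge\dim V$. A point $a\in A$ determines $v(a)$, $u(a)$, $p(a)$ and $z(a)=z'/d_v$. Define $\zeta(a)\in V^*$ by
\[
\zeta(w)=\langle z,\ w+(\partial_wd_v)u\rangle .
\]
Since $\langle z,d_v\fP\rangle=0$, every variation of $p=p_0+v+d_vu$ satisfies
\begin{equation}\label{eq:liouville}
\zeta(\delta v)=\langle z,\delta p\rangle .
\end{equation}

\begin{proposition}
The space $A$ is nonsingular, and $(v,\zeta):A\to V\times V^*$ is a Lagrangian embedding.
\end{proposition}

\begin{proof}
Take a tangent vector at the base point with $\delta v=0$ and $\delta\zeta=0$. It is a section of $\cN$, and $\delta p=d_0\delta u$. As $u=0$ at the base point,
\[
0=\delta\zeta(w)=\langle\delta z'/d_0,w\rangle+\langle z_0,(\partial_wd_v)\delta u\rangle\qquad\text{for all }w\in V .
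\]
The last term vanishes, because $N\ge2$ makes $\partial_wd_v$ divisible by $D$. Hence $d_0$ divides $\delta z'$. Our vector is then a section of $\cN(-\Theta)$, so it is zero.

The identity \eqref{eq:liouville} holds for arbitrary $(v,u,z')$, so we may differentiate it. We find that the symplectic form, evaluated on two tangent vectors to $A$, is up to sign
\[
\oint\sum_j(\delta_1y\,\delta_2z-\delta_2y\,\delta_1z)\,dx .
\]
Here the sum is over the sheets above the annuli. The integrand is the restriction of $\Omega(\delta_1,\delta_2,\cdot\,)$, a holomorphic one-form on the outer part of the curve. So the integral vanishes by Stokes' theorem.

Thus the tangent space of $A$ embeds as an isotropic subspace, and has dimension at most $\dim V$. Since $\dim A\ge\dim V$, the proposition follows.
\end{proof}

\subsection{The potential}

Let $\sigma$ be the function on $A$ with $d\sigma=\zeta\,dv$ which vanishes at the base point. Choose a symmetric form $\kappa:V\to V^*$ whose graph is transverse to the tangent space of $A$. Then $d\zeta-\kappa\,dv:TA\to V^*$ is invertible. On $B=A\times V$ put
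\[
w=v-v(a),\qquad g(a,v)=\sigma(a)+\zeta(a)(w)+\tfrac12\kappa(w,w).
\]
This is a generating function for $A$. Its partial derivative along $A$ is $\partial_ag=(d\zeta-\kappa\,dv)(w)$. So the equation $\partial_ag=0$ is equivalent to $w=0$, and on this locus $\partial_vg=\zeta(a)$.

For $b=(a,v)$ set
\[
p(b)=p_0+v+d_vu(a).
\]
Let $C_b$ be glued from the outer part of the curve $a$ and the charts $\{f_{p(b)}=0\}$. Over the annuli both are small deformations of the same unramified cover, so the gluing is canonical. The family $\cC\to B$ satisfies Setup \ref{setup}, because $V$ maps isomorphically to $\fP/d_0\fP$. When $w=0$, the curve $C_b$ is the curve $a$.

\begin{proposition}\label{prop:crit}
Along the fibre over $0$, the critical space of $g$ on $\cM$ is isomorphic to the stack of pure sheaves on $\cX$ along the fibre over $[C]$.
\end{proposition}

\begin{proof}
We claim that $\Crit(g)$ is defined by the conditions
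\begin{equation}\label{eq:conditions}
w=0,\qquad z(a)(Y)\text{ is holomorphic}.
\end{equation}
It suffices to check this for points over Artin rings. The tangent vectors to $\cM$ at such a point project onto the set of $(\delta a,\delta v)$ with $\delta p\in\operatorname{im}dp_Y$. The contribution of $\delta a$ to $\delta p$ lies in $d_v\fP\subset\operatorname{im}dp_Y$. So $\delta a$ is arbitrary. The vector $\delta v$ ranges over the $V$-components, in the coordinates of Lemma \ref{lem:coords}, of the vectors $dp_Y(\delta Y)$.

Varying $a$ gives $w=0$. Once this holds, \eqref{eq:liouville} gives $\partial_vg(\delta v)=\langle z(a),dp_Y(\delta Y)\rangle$. By Lemma \ref{lem:cramer}(3), this vanishes for all $\delta Y$ exactly when $z(a)(Y)$ is holomorphic. The claim follows.

Given a family satisfying \eqref{eq:conditions}, put $Z=z(a)(Y)$. The commuting endomorphisms $Y,Z$ make $E$ into a flat family of pure sheaves on the charts of $\cX$. It glues to the line bundle on the outer part of the curve $a$.

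Conversely, take a flat deformation of a pure sheaf on $\cX$ with cycle $[C]$. Away from the marked points it is a line bundle on a deformation of $C^{\out}$. Its direct image on each disc is a vector bundle $E$ with commuting endomorphisms $Y,Z$. Lemma \ref{lem:coords} writes $p(Y)=p_0+v+d_vu$. Lemma \ref{lem:cramer}(2) writes $Z=z(Y)$ with $z'=d_vz$ holomorphic. These data define a point $a$ of $A$ and a sheaf on $C_{(a,v(a))}$ satisfying \eqref{eq:conditions}. The two constructions are mutually inverse.
\end{proof}

This isomorphism preserves sections, Euler characteristics, and the saturated subsheaves attached to subcurves. So it preserves stability. Together with Corollary \ref{cor:pullback}, this proves Theorem \ref{thm:chart}(1). Write $M=\Crit(g)\subset J$ for the resulting space of stable sheaves on $\cX$ of a given type.

\begin{proposition}\label{prop:obs}
The d-critical structure on $M$ defined by $(J,g)$ satisfies \eqref{eq:obs}.
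\end{proposition}

\begin{proof}
Take a $\Lambda$-point of $M$, with endomorphisms $Y,Z$. Lift it to a $\Lambda'$-point $(a',v',F')$ of $J$, with endomorphism $Y'$. Choose any holomorphic lift $Z'$ of $Z$. The outer part of $F'$ lives on the outer part of the curve $a'$, so it is a lift of our family as a sheaf on $\cX$ there. Over the annuli it gives commuting endomorphisms
\[
Y''=Y'+\eta,\qquad Z''=z(a')(Y'')=Z'+\theta,
\]
where $\eta$ and $\theta$ have coefficients in $I$, and $p(Y'')=p(a')$.

In a chart, $R\mathcal Hom(F,F)$ is computed by the Koszul complex $\End E\to(\End E)^2\to\End E$ of the operators $[Y,\cdot\,]$ and $[Z,\cdot\,]$. The obstruction to extending the outer lift is the cocycle $([Y',Z'];\eta,\theta)$ of this complex relative to the annuli. Its image in $\Ext^2(F,F)\otimes I$ is the usual obstruction. A tangent vector $\delta\in\Ext^1(F,F)$ restricts to a cocycle $(\delta Y,\delta Z)$. Multiplying the two cocycles and taking the trace, we find that their Serre pairing is a universal nonzero multiple of
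\begin{equation}\label{eq:serre}
\oint\tr(\theta\,\delta Y-\eta\,\delta Z)\,dx .
\end{equation}

Now we compute the obstruction given by $g$. By the definition of $\zeta$, on $J$ we have
\[
g\equiv\sigma(a)+\langle z(a),\,p(Y)-p(a)\rangle\pmod{(w)^2}.
\]
The components of $w$ lie in the ideal of $M$, so we may use the right hand side in place of $g$. By \eqref{eq:liouville}, $d\sigma=\langle z(a),dp(a)\rangle$. The obstruction, evaluated on $\delta$, is therefore
\[
\langle\delta z,\,p(Y')-p(a')\rangle+\oint\tr\big(z(a')(Y')\,\delta Y\big)\,dx .
\]
Since $p(Y')-p(a')=-dp_Y(\eta)$, the first term is $-\oint\tr(\eta\,(\delta z)(Y))\,dx$.

Let $\dot z$ be the derivative at $Y$ of the matrix function $Y\mapsto z(Y)$. It is self-adjoint for the trace pairing. We have $z(a')(Y')=Z'+\theta-\dot z(\eta)$, and $Z'$ is holomorphic. So the second term is $\oint\tr(\theta\,\delta Y-\eta\,\dot z(\delta Y))\,dx$. Finally $\delta Z=(\delta z)(Y)+\dot z(\delta Y)$, so the sum of the two terms is \eqref{eq:serre}.
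\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:chart}]
Only (2) remains. Let $s$ be the canonical d-critical structure on $M$, and $s_g$ the one defined by $g$. By Proposition \ref{prop:obs}, they give the same obstructions once $g$ is multiplied by a constant. By Lemma \ref{lem:CY}, $J$ has a volume form. Its square trivializes $K_{s_g}=\omega_J^{\otimes2}|_M$, and the perverse sheaf of this orientation is $\phi_g\QQ_J[\dim J]$. Proposition \ref{prop:appendix} transports this trivialization to a Calabi--Yau orientation of $(M,s)$ with the same perverse sheaf.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first compute the logarithm. Write $\nu(F)$ for the Behrend function of the stack of sheaves on $\cX$. For sheaves on $C$ or on its subcurves, we claim that
\begin{equation}\label{eq:behrend}
\nu(F,s)=(-1)^{\chi(F)}\nu(F),\qquad\nu(F_1\oplus F_2)=\nu(F_1)\,\nu(F_2).
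\end{equation}
These are orbifold versions of identities in \cite{PT} and \cite{JS}. To prove them, apply Theorem \ref{thm:chart} to the support of the sheaf. The first identity then follows from Corollary \ref{cor:pullback}.

For the second, take $U$ as in Lemma \ref{lem:circle}. The critical space of $g$ on $U$ is a miniversal deformation space of $F_1\oplus F_2$ on $\cX$. Its fixed subspace is the critical space of $g$ on $U^{S^1}$, and is the product of the miniversal spaces of $F_1$ and $F_2$. The Milnor fibres of $g$ on $U$ and on $U^{S^1}$ have the same Euler characteristic. The signs agree by Lemma \ref{lem:circle}(2), and $\operatorname{Aut}(F_1\oplus F_2)=\operatorname{Aut}F_1\times\operatorname{Aut}F_2$. This proves \eqref{eq:behrend}.

A stable pair on a subcurve of $C$ is uniquely a direct sum of indecomposable pairs whose supports have no common component. Every such direct sum is a stable pair. By \eqref{eq:behrend}, the series of all pairs is therefore the exponential of the series of indecomposable ones. That is,
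\begin{equation}\label{eq:log}
\PT^\circ_{C,\alpha}(q)=\sum_nq^n\int_{P^\circ_{n,\alpha}(C)}\nu\,d\chi .
\end{equation}

Next, the type of a sheaf on $C$ determines its class $\alpha$. Indeed, any two sheaves on $C$ differ by elementary modifications. A modification at a marked point by a character $\rho$ changes $[E/xE]$ by $\pm(\rho-\rho\otimes\rho_1)$, where $\rho_1$ is the character of $x$. A combination of modifications which preserves the type is thus a multiple of the regular representation at each point. Its numerical class is a multiple of the class of a general point. So both sides of the theorem are finite sums over types, and we may fix one.

Apply $\phi_g$ to the identity of constructible functions in Theorem \ref{thm:planar}, and evaluate at $0$. On $P_n^\circ$, the function $\phi_g((-1)^{\dim P_n}1_{P_n^\circ})$ is $\nu$ on the critical locus and zero off it. Outside $P_n^\circ$ it vanishes by Lemma \ref{lem:circle}(1). So the left side becomes the contribution of our type to \eqref{eq:log}. By Theorem \ref{thm:chart}(2), the right side becomes
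\[
\frac{q}{(1+q)^2}\sum_i\chi\big(\pH^i(R\pi_*\phi_M)_0\big)\,q^i,
\]
where the direct image is taken to $B$.

It remains to replace $B$ by the Chow variety. For a sheaf whose cycle is near $[C]$, the point $a\in A$ and the cycle determine each other continuously, since both are determined by the outer part of the support. So the maps from $M^{\rm red}$ to $B$ and to $\Chow(\cX)$ factor through their joint image, which is finite and injective over both. Finite direct images preserve perversity. The two maps therefore give the same stalks of perverse cohomology.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BP}]
Let $\cX$ be the quotient stack. For an equivariant sheaf $F$ write $\chi(X,F)=nR_{\rm reg}+\epsilon R_-$, where $R_{\rm reg}$ and $R_-$ are the regular and sign representations. Then $n=\chi(\cX,F)$, and $\epsilon$ depends only on $\alpha$. Multiply Theorem \ref{thm:main} by a formal variable raised to the power $\epsilon$, sum over $\alpha$, and integrate over the invariant cycles of class $\beta$.

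On the left we obtain the coefficient of $\beta$ in the logarithm of the stable pairs series. It has no multiple cover terms, because the hypothesis prevents $\beta$ from being a nontrivial multiple of the class of an invariant effective cycle. On the right we obtain $q/(1+q)^2$ times the Maulik--Toda polynomial. The two definitions of $n_{g,h}(\beta)$ in \cite{BP1} expand these two expressions in the same basis, so they agree.
\end{proof}

\section{Appendix}

We prove here the comparison of d-critical structures used in Theorem \ref{thm:chart}.

\begin{proposition}\label{prop:appendix}
Let $s_0$ and $s_1$ be d-critical structures on a complex space $M$ which give the same obstructions. Then the identification
\[
K_{s_0}|_x=(\det T_x^*M)^{\otimes2}=K_{s_1}|_x
\]
is continuous in $x$, and holomorphic on each stratum of constant embedding dimension. Corresponding orientations have isomorphic perverse sheaves.
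\end{proposition}

\begin{proof}
Embed $M$ near $x$ in a manifold $U$ of dimension $\dim T_xM$, with ideal $\cI$. Let $f_0,f_1$ represent $s_0,s_1$. Both have Jacobian ideal $\cI$ \cite[Prop.~2.7]{Joy}. Put $\epsilon=f_1-f_0$ and $f_t=f_0+t\epsilon$.

Apply the hypothesis to the extensions $\cO_U/(\fm\cI+\fm^j)\to\cO_U/(\cI+\fm^j)$ for all $j$, where $\fm$ is the ideal of $x$. We find that the partial derivatives of $\epsilon$ lie in $\fm\cI$. Hence
\[
\nabla f_t=(1+tG)\nabla f_0
\]
for a matrix $G$ which vanishes at $x$. In particular $s_t=(1-t)s_0+ts_1$ is a d-critical structure for all $t\in[0,1]$.

At a nearby point $x'\in M$, the Hessian of $f_t$ is $1+tG(x')$ times that of $f_0$. Both Hessians have the conormal space of $T_{x'}M$ as their image. In the chart $U$, the identification of $K_{s_0}|_{x'}$ with $K_{s_t}|_{x'}$ is the ratio of their determinants on $T_{x'}U/T_{x'}M$. This ratio is the determinant of $1+tG(x')$ on the conormal space. It is holomorphic on each stratum, and it tends to $1$ as $x'\to x$, uniformly in $t$. This proves the first assertion, and it transports an orientation of $s_0$ continuously to all the $s_t$.

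The function $\epsilon$ vanishes on $M^{\rm red}$. So near any $x'\in M$, the Bochnak--\L ojasiewicz inequality gives
\[
|\epsilon(u)|\le c\,|u-x'|\,|\nabla\epsilon(u)|\le c'\,|u-x'|\,|\nabla f_t(u)| .
\]
Consider Kuo's vector field $-\epsilon\,\overline{\nabla f_t}/|\nabla f_t|^2$ \cite{Kuo}, extended by zero on $M$. It is smooth off $M$, and is bounded by $c'|u-x'|$ near each $x'\in M$. By Gronwall's inequality it has a continuous flow $H_t$ which fixes $M$ pointwise. By construction $f_t\circ H_t=f_0$.

It follows that the vanishing cycles of the family $f_t$ form a complex on $M\times[0,1]$ which is pulled back from $M$, and which restricts to $\phi_{f_t}\QQ$ at each $t$. We get isomorphisms $\phi_{f_0}\QQ\simeq\phi_{f_t}\QQ$ which do not depend on the flow. They commute with isomorphisms of families of charts, and with the Thom--Sebastiani isomorphism for adding a nondegenerate quadratic form.

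The gluing maps of \cite[Thm.~6.9]{BBDJS} are composed of these two operations and do not depend on how they are chosen. Locally in $t$ they can be chosen in families, by the splitting lemma with parameters. The sign local systems are constant in $t$, because the orientations vary continuously. So our local isomorphisms commute with the gluing maps, and they define the required global isomorphism.
\end{proof}

\end{document}
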